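\documentclass[12pt,authoryear]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rd}{R^{\mathrm{dir}}}

\begin{document}
\begin{frontmatter}
\title{Escape from conventions under the logit choice rule:\\ The exit cost of every coordination game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the exit problem of the logit dynamic for all coordination games with finitely many strategies. Hwang and Rey-Bellet (2021) solved it for games that have the marginal bandwagon property and a mixed equilibrium on every support. We need neither assumption. In one population, an optimal escape path is a succession of blocks of identical mistakes, and its cost is given by an explicit formula with an error bounded in the population size. Every alternative strategy may be needed on the way out, and computing the cost is NP-hard. In two populations, one kind of mistake always suffices and the cost has a closed form. For two populations we also remove the coordination assumption: the exit cost of any strict equilibrium of any bimatrix game is the length of a shortest path in an explicit graph of polynomial size.
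\end{abstract}
\end{frontmatter}

\section{Introduction}

A convention, such as a technical standard or a customary contract, lasts as long as too few people depart from it to change anyone else's best response. Stochastic evolutionary models measure this durability by the exit cost, the unlikeliness of the most likely sequence of mistakes that overturns the convention \citep{KMR,Young}. Under the logit choice rule \citep{Blume}, the cost of a mistake is the payoff it forgoes. Early mistakes therefore change the cost of later ones, and the kinds of mistakes and their order both matter.

\citet{HR} found the exit cost for coordination games with any number of strategies under two assumptions. The first is the marginal bandwagon property (\textbf{MBP}) of \citet{KR}. The second is that every set of strategies supports a mixed equilibrium. In a large population it is then optimal to repeat a single mistake until that mistake becomes a best response. These assumptions exclude a natural situation, in which the users of one alternative mainly encourage a different alternative. We determine the exit cost without them.

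Our main result (Theorem \ref{thm:main}) covers every symmetric coordination game. With $n$ agents, the exit cost lies between $nR$ and $nR+C$, where $C$ does not depend on $n$ and
\[
R=\min_{\sigma}\ \tfrac12\, a_\sigma^{\top}(H^{\sigma})^{-1}a_\sigma .
\]
Here $\sigma$ is an ordered list of distinct alternatives, $a_\sigma$ records their payoff losses at the convention, and $H^\sigma$ records how much each one encourages itself and those after it. The minimum is over lists for which $(H^\sigma)^{-1}a_\sigma$ is positive. This vector gives the fractions of agents who make each mistake. Lists of length one give the formula of Hwang and Rey-Bellet.

It follows that either of their two assumptions is by itself enough for their formula (Corollary \ref{cor:direct}). When both fail, their formula can be too large by an arbitrary factor, and lists of every length are needed. It is even NP-complete to decide whether their formula fails in a given coordination game (Theorem \ref{thm:sharp}).

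The two population model behaves differently. In every coordination game it is optimal for one population to repeat one mistake, although the other population may then switch to a different strategy (Theorem \ref{thm:two}). For an arbitrary strict equilibrium of an arbitrary bimatrix game, it is optimal for one population to move as one group and the other as two groups. This gives the exit cost in polynomial time (Theorem \ref{thm:bimatrix}).

Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:setup} gives the model and an example. Sections \ref{sec:one} and \ref{sec:two} treat one and two populations. The appendices contain the proofs.

\section{Related Literature}\label{sec:lit}

\subsection{Exit problems with payoff-dependent mistakes}

One approach lets the noise vanish, then lets the population grow, and studies the resulting control problem. \citet{Staudigl} does this for two populations with two strategies. \citet{SS16} develop the general theory and solve the logit model for three-strategy coordination games with the \textbf{MBP} and an interior equilibrium. \citet{STA} characterize the value functions as maximal subsolutions of Hamilton--Jacobi equations and use this to verify explicit solutions. \citet{Arigapudi} treats exit in a class of three-strategy games under probit choice. The opposite order of limits, studied by \citet{SS18} and \citet{Tran}, is not considered here.

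A second approach works with finite populations. \citet{HN} treat two populations with zero off-diagonal payoffs. The closest work to ours is \citet{HR}, whose model we use. They compare paths by two principles. The first uses the \textbf{MBP} to discard switches that do not start from the status quo strategy. The second gathers identical switches into consecutive blocks. The block paths below are their candidate paths. We show that these paths remain optimal without the \textbf{MBP}, and we find the best one. We know of no earlier solution that covers all coordination games.

\subsection{Quadratic forms on the simplex}

\citet{MS} maximize the quadratic form of a graph over the simplex by shifting weight between non-adjacent vertices until the support is a clique. Lemma \ref{lem:merge} applies their argument to the sequence of mistakes along a path. It takes the place of both comparison principles. Our hardness result uses the variant of their program with a positive diagonal, as in \citet{Bomze}.

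\section{Stochastic Evolutionary Dynamics: Setup and Example}\label{sec:setup}

\subsection{Basic setup: one population model}

There are $n$ agents, a finite strategy set $S$ with $|S|\ge2$, and a payoff matrix $A$. Let $\Delta$ be the simplex on $S$, with vertices $e_i$. A population state is a point $x\in\Delta$ with $nx$ integral, and strategy $i$ earns $\pi(i,x)=\sum_jA_{ij}x(j)$. In each period a random agent revises and picks $j$ with probability proportional to $\exp(\pi(j,x)/\eta)$. A switch from $i$ to $j\ne i$ requires $x(i)>0$ and leads to $x^{i,j}=x+(e_j-e_i)/n$. As $\eta\to0$, its probability decays exponentially in $1/\eta$ at the rate
\begin{equation}\label{eq:cost}
c(x,x^{i,j})=\max_{l}\pi(l,x)-\pi(j,x).
\end{equation}
The cost $I^{(n)}(\gamma)$ of a path $\gamma$ is the sum of the costs of its switches.

Fix a status quo strategy $m$ that is a strict equilibrium. Put $U=S\setminus\{m\}$ and
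\[
g_i(x)=\pi(m,x)-\pi(i,x),\qquad D=\{x\in\Delta: g_i(x)\ge0\text{ for all }i\in U\}.
\]
In $D$, a switch to $i$ costs $g_i(x)$. An \emph{escape path} starts at $e_m$ and ends at its first state outside $D$. The exit cost is
\[
E^{(n)}=\min\{I^{(n)}(\gamma):\gamma\text{ is an escape path}\}.
\]
Costs are nonnegative, so $E^{(n)}$ is at most the cost of any path from $e_m$ that ends outside $D$.

For $i,k\in U$ define
\[
a_i=A_{mm}-A_{im}>0,\qquad H_{ik}=a_i+A_{ik}-A_{mk},\qquad K_{ik}=\frac{H_{ik}}{a_ia_k}.
\]
Then
\begin{equation}\label{eq:g}
g_i(x)=a_i-\sum_{k\in U}H_{ik}x(k)=a_i\Big(1-\sum_{k\in U}K_{ik}\,a_kx(k)\Big).
\end{equation}
Thus $H_{ik}$ measures how much users of $k$ encourage the mistake $i$. The matrices $H$ and $K$ need not be symmetric or nonnegative.

The game is a \emph{coordination game} if $A_{ii}>A_{ji}$ whenever $i\ne j$. It has the \textbf{MBP} if $A_{ii}-A_{ji}>A_{ik}-A_{jk}$ for all distinct $i,j,k$. Condition A of \citet{HR} requires a coordination game with the \textbf{MBP} and a unique mixed equilibrium on every support. Under that condition they prove that $E^{(n)}/n$ converges to
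\begin{equation}\label{eq:direct}
\Rd=\min_{j\in U}\frac{a_j^2}{2H_{jj}}=\frac{1}{2\max_jK_{jj}} .
\end{equation}
We assume only the following, which holds in every coordination game.

\medskip
\noindent\textbf{Condition A$_0$}: $A_{mm}>A_{jm}$ and $A_{jj}>A_{mj}$ for all $j\in U$. Equivalently, $H_{jj}>a_j>0$.

\subsection{Illustration of the main results}

Consider three technologies with payoffs
\[
A=\begin{pmatrix}3&0&0\\0&15&0\\2&11&1\end{pmatrix},\qquad m=1 .
\]
Technology 3 is a compromise that works fairly well with each of the other two. This is a coordination game, but $A_{33}-A_{13}<A_{32}-A_{12}$, so the \textbf{MBP} fails. We have
\[
g_2(x)=3-18x(2)-3x(3),\qquad g_3(x)=1-12x(2)-2x(3).
\]
Formula \eqref{eq:direct} gives $1/4$, which is the cost per agent of escaping by mistakes to 3 alone. Mistakes to 2 alone make technology 3 a best response at $x(2)=1/12$, at the cost $3/16$. It is cheaper still to let a fraction $1/18$ adopt 2 and then a fraction $1/6$ adopt 3:
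\[
\int_0^{1/18}(3-18u)\,du+\int_0^{1/6}\Big(\frac13-2u\Big)du=\frac5{36}+\frac1{36}=\frac16 .
\]

To see where this number comes from, weight each mistake by its cost at the convention. Give the two blocks the weights $Zp_1$ and $Zp_2$, where $p_1+p_2=1$. Their cost is $Z-\frac12Q(p)Z^2$, with
\[
Q(p)=K_{22}p_1^2+2K_{32}p_1p_2+K_{33}p_2^2=2p_1^2+8p_1p_2+2p_2^2 .
\]
As a function of $Z$, this is a barrier of height $1/(2Q(p))$. The largest value of $Q$ is $3$, so the lowest barrier is $1/6$. We will show that the lowest barrier, over all orders and proportions of mistakes, is always the exit cost.

\section{Exit from the basin of attraction: one population models}\label{sec:one}

Let $M$ be a square matrix indexed by a finite set $U$, and let $\sigma=(k_1,\dots,k_N)$ be a sequence in $U$. Define the symmetric $N\times N$ matrix $M^\sigma$ by
\[
M^\sigma_{ls}=M^\sigma_{sl}=M_{k_lk_s}\qquad(s\le l).
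\]
It keeps the effect of each term on the later ones. A \emph{chain} is a nonempty sequence with distinct terms. Put
\[
\Lambda(M)=\max\Big\{p^\top M^\sigma p:\ \sigma\text{ is a chain},\ p\ge0,\ \sum_lp_l=1\Big\}.
\]
We write $M^+$ for the entrywise positive part of $M$, and $\one$ for a vector of ones.

\begin{lem}[\textbf{Merging principle}]\label{lem:merge}
Suppose that $M$ has a nonnegative diagonal.

(i) Let $\sigma$ be any nonempty finite sequence, and let $\lambda$ be the maximum of the quadratic form of $M^\sigma$ over probability vectors. There are a subsequence $\tau=(i_1,\dots,i_r)$ that is a chain and a strictly positive probability vector $p$ such that
\[
M^\tau p=\lambda\one,\qquad M_{i_li_s}>0\quad\text{for all }s<l .
\]
If $\lambda>0$, then $M^\tau$ is invertible.

(ii) For every finite sequence $\sigma$ and every $w\ge0$, we have $w^\top M^\sigma w\le\Lambda(M)(\sum_lw_l)^2$.

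(iii) $\Lambda(M^+)=\Lambda(M)$.
\end{lem}
\begin{proof}See Appendix A.\end{proof}

Without the \textbf{MBP}, a path may use a strategy while it helps and withdraw it at no cost when it hinders. We bound all such paths at once by supposing that each mistake keeps its helpful effects forever and has no harmful ones. This amounts to replacing $K$ by $K^+$.

\begin{prop}[\textbf{Lower bound}]\label{prop:lower}
In any symmetric game in which $m$ is a strict equilibrium, every escape path costs at least $n/(2\Lambda(K^+))$.
\end{prop}
\begin{proof}See Appendix A.\end{proof}

Under Condition A$_0$, Lemma \ref{lem:merge}(iii) shows that the replacement does not change $\Lambda$. It remains to find a path that attains the bound.

For a chain $\sigma=(i_1,\dots,i_r)$, let $a_\sigma=(a_{i_1},\dots,a_{i_r})^\top$. Call $\sigma$ \emph{admissible} if $H^\sigma$ is invertible and $t=(H^\sigma)^{-1}a_\sigma$ is strictly positive. Its \emph{block path} is the polygonal line through the points
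\[
q^0=e_m,\qquad q^l=q^{l-1}+t_l(e_{i_l}-e_m)\quad(l=1,\dots,r).
\]

\begin{prop}[\textbf{An optimal path}]\label{prop:upper}
Suppose that Condition A$_0$ holds. There is an admissible chain $\sigma=(i_1,\dots,i_r)$ with the following properties.

(i) $a_\sigma^\top t=1/\Lambda(K)$ and $\sum_lt_l<1$.

(ii) The block path lies in $D$, and $g_{i_r}(q^r)=0$.

(iii) For $l=1,\dots,r$ in turn, let $\lfloor nt_l\rfloor$ agents switch from $m$ to $i_l$. This costs $n/(2\Lambda(K))+O(1)$. For large $n$, a bounded number of further switches from $m$ to $i_r$ leads outside $D$.
\end{prop}
\begin{proof}See Appendix A.\end{proof}

These two propositions give our main result.

\begin{thm}[\textbf{Exit problem: one population model}]\label{thm:main}
Suppose that Condition A$_0$ holds, as it does in every coordination game. There is a constant $C$, depending only on $A$, such that
\[
nR\le E^{(n)}\le nR+C\qquad\text{for all }n,
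\]
where
\begin{equation}\label{eq:R}
R=\frac1{2\Lambda(K)}=\min_{\sigma\text{ admissible}}\ \frac12\,a_\sigma^\top(H^\sigma)^{-1}a_\sigma .
\end{equation}
\end{thm}
\begin{proof}
The lower bound follows from Proposition \ref{prop:lower} and Lemma \ref{lem:merge}(iii). Proposition \ref{prop:upper}(iii) gives the upper bound for large $n$. Each $E^{(n)}$ is finite because $e_j\notin D$ for $j\in U$, so enlarging $C$ covers the remaining $n$.

For the second equality in \eqref{eq:R}, let $\sigma$ be admissible. Put $z_l=a_{i_l}t_l$ and $Z=\sum_lz_l=a_\sigma^\top t$. The equation $H^\sigma t=a_\sigma$ says that $K^\sigma z=\one$. Hence $\Lambda(K)\ge z^\top K^\sigma z/Z^2=1/Z$. Equality holds for the chain of Proposition \ref{prop:upper}.
\end{proof}

In a coordination game, the same number is the cost of establishing a new convention. This is the quantity, called the radius, that enters the tests for stochastic stability of \citet{Ellison} and \citet{BSY}.

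\begin{cor}\label{cor:radius}
In a coordination game, let $C^{(n)}_{mj}$ be the least cost of a path from $e_m$ to $e_j$. Then $C^{(n)}_{mj}\ge nR$ for all $j\in U$, and $C^{(n)}_{mj}=nR+O(1)$ when $j$ is the last term of the chain in Proposition \ref{prop:upper}.
\end{cor}
\begin{proof}See Appendix A.\end{proof}

Chains of length one show that $R\le\Rd$. We next ask when nothing more is needed.

\begin{cor}[\textbf{Identical mistakes}]\label{cor:direct}
Suppose that Condition A$_0$ holds.

(i) If the largest entry of $K$ occurs on its diagonal, then $R=\Rd$. When $|S|=3$, the converse also holds.

(ii) In a coordination game, each of the following implies $R=\Rd$:
\begin{itemize}
\item[(a)] $A_{ii}-A_{mi}\ge A_{ik}-A_{mk}$ for all $i,k\in U$, which follows from the \textbf{MBP};
\item[(b)] for each $k\in U$, the mixed equilibrium of the game restricted to $\{m,k\}$ is an equilibrium of $A$;
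\item[(c)] $A$ is a potential game, that is, $A_{ik}=B_{ik}+v_k$ with $B$ symmetric.
\end{itemize}

(iii) Some escape path made of identical mistakes costs at most $2nR+\max_ka_k$.
\end{cor}
\begin{proof}See Appendix A.\end{proof}

In general, formula \eqref{eq:R} cannot be restricted to short chains.

\begin{thm}[\textbf{Long chains and complexity}]\label{thm:sharp}
Let $G$ be a graph with $d$ vertices and clique number $\omega$, and let $0<\delta<1$.

(i) There is a coordination game with $d+1$ strategies for which
\[
R=\frac12\Big(1+\frac{1-\delta}{\omega-1+\delta}\Big),\qquad \Rd=\frac1{2\delta}.
\]

(ii) In this game, an escape path on which at most $r$ strategies of $U$ are adopted costs at least $\frac n2\big(1+\frac{1-\delta}{r}\big)$. In particular, if $G$ is complete, then escape paths of cost $nR+o(n)$ use all $d$ alternatives for large $n$.

(iii) For coordination games with rational payoffs, it is NP-complete to decide whether $R$ is at most a given rational number. It is also NP-complete to decide whether $R<\Rd$.
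\end{thm}
\begin{proof}See Appendix A.\end{proof}

Taking $d=\omega=2$ and $\delta\to0$ shows that $\Rd/R$ is unbounded already with three strategies. Taking $r=1$, $d=\omega\to\infty$ and $\delta\to0$ shows that the factor 2 in Corollary \ref{cor:direct}(iii) is best possible.

Finally, the optimality of block paths does not extend to all strict equilibria of symmetric games. Let
\begin{equation}\label{eq:counter}
A=\begin{pmatrix}0&0&0\\-\epsilon&-\epsilon&\epsilon\\-1&-\epsilon&-\epsilon\end{pmatrix},\qquad m=1,\qquad 0<\epsilon<\tfrac1{16}.
\end{equation}
Here $g_2(x)=\epsilon(1-2x(3))$ and $g_3(x)=x(1)+\epsilon(1-x(1))$, so escape means $x(3)>1/2$. Moving everyone to 2 and then a majority to 3 costs at most $2\epsilon n$. Suppose instead that every switch starts from strategy 1. Then the $h$-th last switch to 3 is made at a state with $x(1)\ge h/n$. There are more than $n/2$ such switches, so the path costs more than $n/8$.

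\section{Two population models}\label{sec:two}

\subsection{Coordination games}

Populations $\alpha$ and $\beta$ have $n$ agents each and finite strategy sets $S^\alpha$ and $S^\beta$, each with at least two elements. The payoffs are $A^\alpha_{ij}$ and $A^\beta_{ij}$ when $\alpha$ plays $i$ and $\beta$ plays $j$. A state is a pair $(x,y)$. The cost of a switch is given by \eqref{eq:cost}, with payoffs evaluated against the other population.

Let $(m,m)$ be a strict equilibrium, let $U^\kappa=S^\kappa\setminus\{m\}$ for $\kappa=\alpha,\beta$, and put
\[
g^\alpha_i(y)=\sum_j(A^\alpha_{mj}-A^\alpha_{ij})y(j),\qquad
g^\beta_j(x)=\sum_i(A^\beta_{im}-A^\beta_{ij})x(i).
\]
Let $D$ be the set on which all these functions are nonnegative, and define escape paths and $E^{(n)}$ as before. For $i\in U^\alpha$ and $j\in U^\beta$, let
\[
a_i=g_i^\alpha(e_m),\quad b_j=g_j^\beta(e_m),\quad
H^\alpha_{ij}=a_i-g^\alpha_i(e_j),\quad H^\beta_{ij}=b_j-g_j^\beta(e_i).
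\]

\noindent\textbf{Condition B$_0$}: $(m,m)$ is a strict equilibrium, and for neither population is $m$ a best response to a pure strategy other than $m$.

\medskip
Every coordination game satisfies this condition. To include the intentional logit rule studied by \citet{HR}, we allow sets $P^\kappa\subset U^\kappa$ of permitted mistakes, not both empty. Whenever $m$ is the unique best response of population $\kappa$, its agents can switch only to strategies in $P^\kappa\cup\{m\}$, at the logit cost. The rule used at ties plays no role. The usual logit rule has $P^\kappa=U^\kappa$. The intentional rule has $P^\kappa=\{l\ne m:A^\kappa_{ll}\ge A^\kappa_{mm}\}$.

\begin{thm}[\textbf{Exit problem: two population model}]\label{thm:two}
Suppose that Condition B$_0$ holds. Let
\begin{equation}\label{eq:R2}
R=\min\Big\{\min_{i\in U^\alpha,\,j\in P^\beta}\frac{a_ib_j}{(H^\alpha_{ij})^+},\ \ \min_{i\in P^\alpha,\,j\in U^\beta}\frac{a_ib_j}{(H^\beta_{ij})^+}\Big\},
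\end{equation}
where a zero denominator or an empty minimum gives $+\infty$. Then, for all $n$,
\[
nR\le E^{(n)}\le nR+\max_{i,j}\{a_i,b_j\}.
\]
The upper bound holds for a path on which one population repeats one mistake.
\end{thm}
\begin{proof}See Appendix B.\end{proof}

Mixing different mistakes can help in a finite population \citep{HN}. Theorem \ref{thm:two} shows that it saves at most the cost of one mistake.

The two population formula of \citet{HR} consists of the terms of \eqref{eq:R2} with $i=j$. In contrast with Corollary \ref{cor:direct}, the other terms matter even under the \textbf{MBP}. For example, let $m=1$ and
\[
A^\alpha=\begin{pmatrix}0&0&0\\-1&7&5\\-2&4&6\end{pmatrix},\qquad
(A^\beta)^\top=\begin{pmatrix}0&0&0\\-2&6&4\\-1&5&7\end{pmatrix}.
\]
Both displayed matrices are coordination games with the \textbf{MBP}. Every term with $i=j$ equals $1/4$, while $(i,j)=(2,3)$ gives $R=1/6$ under the usual logit rule. On an optimal path, mistakes to 3 by population $\beta$ make 2 the best response of population $\alpha$.

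\subsection{Arbitrary bimatrix games}

We now assume only that $(m,m)$ is a strict equilibrium, and we use the usual logit rule. Call $i\in U^\alpha$ a \emph{threat} if $g^\alpha_i(e_j)<0$ for some $j$, and define threats in $U^\beta$ in the same way. If there is no threat, there is no escape path. Let $F$ be the set of pairs $(x,y)$ at which the function $g$ of some threat is at most zero. Every point outside $F$ belongs to $D$.

For $\theta\in(0,1]$, split population $\beta$ into groups of mass $\theta$ and $1-\theta$, and form the following directed graph. A vertex $(i,j,j')\in S^\alpha\times S^\beta\times S^\beta$ represents the point
\[
(x,y)=(e_i,\ \theta e_j+(1-\theta)e_{j'}).
\]
From a vertex outside $F$, one may change the first, second or third coordinate to a new strategy $k$. The lengths of these edges are, respectively,
\[
g^\alpha_k(y),\qquad\theta\,g^\beta_k(x),\qquad(1-\theta)\,g_k^\beta(x),
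\]
all of which are nonnegative. Let $L^\beta(\theta)$ be the distance from $(m,m,m)$ to the vertices in $F$. Put
\[
\Theta^\beta=\{1\}\cup\Big\{\frac{g_i^\alpha(e_{j'})}{g_i^\alpha(e_{j'})-g_i^\alpha(e_j)}:\ g_i^\alpha(e_j)<0<g_i^\alpha(e_{j'})\Big\}.
\]
Define $L^\alpha$ and $\Theta^\alpha$ by exchanging the populations.

\begin{thm}[\textbf{Exit problem: all bimatrix games}]\label{thm:bimatrix}
Let $(m,m)$ be a strict equilibrium of a bimatrix game with at least one threat, and let
\[
R=\min_{\kappa\in\{\alpha,\beta\}}\ \min_{\theta\in\Theta^\kappa}L^\kappa(\theta).
\]
There is a constant $C$ such that $nR\le E^{(n)}\le nR+C$ for all $n$. For rational payoffs, $R$ can be computed in polynomial time.
\end{thm}
\begin{proof}See Appendix B.\end{proof}

\section{Summary}

We have determined the logit exit cost, up to a bounded error, for every symmetric coordination game and for every strict equilibrium of a bimatrix game. In coordination games, the mistakes on an optimal path can be chosen so that each encourages all the later ones. In one population, such a chain can contain every alternative. In two populations, agents affect only the other population's payoffs, and a single kind of mistake suffices.

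Two questions remain open. For symmetric games that violate Condition A$_0$ we have only the lower bound of Proposition \ref{prop:lower}, and example \eqref{eq:counter} shows that other paths are needed there. We have also found the cheapest transition out of each convention, but not the cost of reaching an arbitrary prescribed convention.

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Exit problem: one population models}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:merge}}]
(i) Choose a maximizer with the smallest support and delete the terms of weight zero. This gives a subsequence $\tau=(i_1,\dots,i_r)$ and a strictly positive maximizer $p$ of $Q(p)=p^\top M^\tau p$. No maximizer of $Q$ has a zero coordinate. By the first order condition, $M^\tau p$ is a multiple of $\one$, and multiplying by $p^\top$ gives $M^\tau p=\lambda\one$.

Let $v\ne0$ satisfy $\sum_lv_l=0$. Then $Q(p+hv)=\lambda+h^2v^\top M^\tau v$. For some $h>0$, the vector $p+hv$ is a probability vector with a zero coordinate, and so is not a maximizer. Hence
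\begin{equation}\label{eq:neg}
v^\top M^\tau v<0 .
\end{equation}
Taking $v=e_l-e_s$ with $s<l$ gives
\[
2M_{i_li_s}>M_{i_li_l}+M_{i_si_s}\ge0 .
\]
Thus $i_l\neq i_s$ and $M_{i_li_s}>0$. Finally, suppose that $\lambda>0$ and $M^\tau v=0$. Then $\lambda\sum_lv_l=p^\top M^\tau v=0$, and \eqref{eq:neg} forces $v=0$.

(ii) By (i), $\lambda=p^\top M^\tau p\le\Lambda(M)$. The claim follows by homogeneity.

(iii) Clearly $\Lambda(M^+)\ge\Lambda(M)$. Apply (i) to $M^+$ and a chain attaining $\Lambda(M^+)$. The resulting chain satisfies $(M^+)^\tau=M^\tau$, which gives the reverse inequality.
\end{proof}

The next lemma serves both models.

\begin{lem}\label{lem:barrier}
Let $M\ge0$ be indexed by a finite set $U$. For a sequence $\sigma=(k_1,\dots,k_N)$ in $U$ and weights $w\ge0$, put
\[
J(\sigma,w)=\sum_{l=1}^Nw_l\Big[1-\sum_{s<l}M_{k_lk_s}w_s\Big]^+ .
\]

(i) If $0\le Z\le\sum_lw_l$, then $J(\sigma,w)\ge Z-\frac12\Lambda(M)Z^2$.

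(ii) If $\sum_{s=1}^NM_{ik_s}w_s\ge1$ for some $i\in U$, then $\Lambda(M)>0$ and $J(\sigma,w)\ge1/(2\Lambda(M))$.
\end{lem}
\begin{proof}
(i) Keep the first $Z$ units of weight, by setting $w'_l=\min\{w_l,[Z-\sum_{s<l}w_s]^+\}$. Then $\sum_lw'_l=Z$. If $w_l'>0$, then $w_s'=w_s$ for all $s<l$. Since the diagonal of $M$ is nonnegative,
\[
J(\sigma,w)\ge\sum_lw'_l\Big(1-\sum_{s<l}M_{k_lk_s}w'_s\Big)\ge Z-\tfrac12\,w'^{\top}M^\sigma w' .
\]
Now apply Lemma \ref{lem:merge}(ii).

(ii) The matrix $M$ has a positive entry, so $\Lambda(M)>0$. Append $i$ to $\sigma$ with weight $1/\Lambda(M)$. The new term of $J$ is zero, so $J$ does not change. Apply (i) with $Z=1/\Lambda(M)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lower}}]
Let $\gamma$ be an escape path. List in order its switches into $U$, whatever their origin, and let $\sigma=(k_1,\dots,k_N)$ be their destinations. Put $w_l=a_{k_l}/n$ and $M=K^+$.

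At a state $x$ reached after exactly $l$ of these switches, each user of $k\in U$ has switched to $k$ at least once. Hence $0\le a_kx(k)\le\sum_{s\le l:\,k_s=k}w_s$. By \eqref{eq:g},
\begin{equation}\label{eq:count}
g_i(x)\ge a_i\Big(1-\sum_{s\le l}M_{ik_s}w_s\Big)\qquad\text{for all }i\in U .
\end{equation}
The $l$-th listed switch is made at a state $x\in D$, after $l-1$ listed switches. It costs $g_{k_l}(x)\ge0$. Thus \eqref{eq:count} gives
\begin{equation}\label{eq:IJ}
I^{(n)}(\gamma)\ge nJ(\sigma,w).
\end{equation}
Some $g_i$ is negative at the last state, so \eqref{eq:count} also gives $\sum_sM_{ik_s}w_s>1$. Lemma \ref{lem:barrier}(ii) completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:upper}}]
Write $\Lambda=\Lambda(K)$, and note that $\Lambda\ge K_{jj}>1/a_j$ for every $j\in U$. Apply Lemma \ref{lem:merge}(i) to a chain attaining $\Lambda$. We obtain a chain $\sigma=(i_1,\dots,i_r)$ and a strictly positive probability vector $p$ such that $K^\sigma$ is nonnegative and invertible, and $K^\sigma p=\Lambda\one$. Put
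\[
t_l=\frac{p_l}{\Lambda a_{i_l}} .
\]
Then $H^\sigma t=a_\sigma$, and $\sigma$ is admissible.

(i) We have $a_\sigma^\top t=1/\Lambda$. Since $\Lambda a_{i_l}>1$, we also have $t_l<p_l$, so $\sum_lt_l<1$.

(ii) By (i), all $q^l$ belong to $\Delta$. Fix $l$ and $j\in U$. Insert $j$ into $\sigma$ after position $l$, with weight $\epsilon>0$, and keep the weights $p$ on the other terms. Lemma \ref{lem:merge}(ii) for $K^+$, together with part (iii) of that lemma, gives
\[
\Lambda+2\epsilon\Big(\sum_{s\le l}K^+_{ji_s}p_s+\sum_{s>l}K^+_{i_sj}p_s\Big)+\epsilon^2K_{jj}\le\Lambda(1+\epsilon)^2 .
\]
Subtract $\Lambda$, divide by $2\epsilon$ and let $\epsilon\to0$. The second sum is nonnegative, so $\sum_{s\le l}K_{ji_s}p_s\le\Lambda$. Therefore
\[
g_j(q^l)=a_j\Big(1-\frac1\Lambda\sum_{s\le l}K_{ji_s}p_s\Big)\ge0 .
\]
Since $D$ is convex, it contains the block path. For $l=r$ and $j=i_r$, the sum is the last coordinate of $K^\sigma p$, so $g_{i_r}(q^r)=0$.

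(iii) The cost \eqref{eq:cost} is a Lipschitz function of $x\in\Delta$. After $h$ switches of block $l$, the state is within $O(1/n)$ of the point $q^{l-1}+\frac hn(e_{i_l}-e_m)\in D$. The total cost is therefore $O(1)$ plus $n$ times
\[
\sum_{l=1}^r\int_0^{t_l}g_{i_l}\big(q^{l-1}+u(e_{i_l}-e_m)\big)\,du
=a_\sigma^\top t-\tfrac12t^\top H^\sigma t=\tfrac12a_\sigma^\top t=\frac1{2\Lambda}.
\]
At the end, $g_{i_r}=O(1/n)$, and at least $n(1-\sum_lt_l)$ agents still play $m$. Each further switch from $m$ to $i_r$ has bounded cost and lowers $g_{i_r}$ by $H_{i_ri_r}/n$. For large $n$, a bounded number of them makes $g_{i_r}$ negative.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:radius}}]
The lower bound holds because $e_j\notin D$. For the upper bound, let $j=i_r$. By Proposition \ref{prop:upper}, a state $x$ within $O(1/n)$ of $q^r$ is reached at the cost $nR+O(1)$. Strategy $j$ is a best response at $q^r$ and at $e_j$, and hence on the segment between them.

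For each $k\ne j$ with $N_k=nx(k)>0$, let the users of $k$ switch to $j$ at the times $1/N_k,2/N_k,\dots,1$. Order simultaneous switches arbitrarily. A switch at time $u$ is made within $O(1/n)$ of $(1-u)q^r+ue_j$, so it costs $O(1/n)$. At most $n$ such switches lead to $e_j$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:direct}}]
Let $\bar K$ be the largest entry of $K$. Then $\max_jK_{jj}\le\Lambda(K)\le\bar K$.

(i) The first claim is immediate. Now let $|U|=2$, and let $K_{jj}<\bar K$ be the larger diagonal entry. Order $U$ so that the off-diagonal entry of $K^\sigma$ is $\bar K$. Weight $1-\epsilon$ on $j$ gives the value $K_{jj}+2\epsilon(\bar K-K_{jj})+O(\epsilon^2)$. Hence $\Lambda(K)>K_{jj}$ and $R<\Rd$.

(ii) In a coordination game,
\begin{equation}\label{eq:order}
a_i\ge a_k\quad\text{implies}\quad K_{ik}\le K_{kk},
\end{equation}
because
\[
H_{ik}\le a_i+A_{kk}-A_{mk}\le\frac{a_i}{a_k}(a_k+A_{kk}-A_{mk})=\frac{a_i}{a_k}H_{kk}.
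\]
Assumption (a) says that $H_{ik}\le H_{ii}$. It gives $K_{ik}\le K_{ii}$ when $a_i<a_k$, and \eqref{eq:order} covers the other case. Under (b), the equilibrium on $\{m,k\}$ has $x(k)=a_k/H_{kk}$ and satisfies $g_i(x)\ge0$. This is the inequality $K_{ik}\le K_{kk}$. Under (c), $K$ is symmetric, so \eqref{eq:order} bounds every entry by a diagonal entry. In each case (i) applies.

(iii) Let $K_{ik}=\bar K$ and $t=1/(\bar Ka_k)\le a_k/H_{kk}<1$. Repeated switches from $m$ to $k$ leave $D$ within $\lfloor nt\rfloor+1\le n$ steps, since $g_i<0$ once $x(k)>t$. Until then, each switch costs at most $a_k$. The total is at most $n/\bar K+a_k\le2nR+a_k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
(i) Let $U=\{1,\dots,d\}$ be the vertex set of $G$, and let $m=0$. Put $a_k=(2/\delta)^{d+1-k}$ and
\[
K_{ik}=\begin{cases}\delta&\text{if }i=k,\\1&\text{if }i>k\text{ and }i,k\text{ are adjacent},\\0&\text{otherwise.}\end{cases}
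\]
These are the data of the game whose row $m$ is zero and whose other entries are $A_{im}=-a_i$ and $A_{ik}=a_ia_kK_{ik}-a_i$.

Strategy $m$ is a strict equilibrium. For $k\in U$, we have $A_{kk}=\delta a_k^2-a_k\ge\delta a_k^2/2>0=A_{mk}$. If $1\le i<k$, then $A_{ik}<0$. If $i>k$, then $A_{ik}<a_ia_k\le\delta a_k^2/2$. Thus $A$ is a coordination game.

By Lemma \ref{lem:merge}(i), $\Lambda(K)$ is attained on a chain that lists a clique in increasing order. For such a chain with $r$ terms,
\[
p^\top K^\sigma p=1-(1-\delta)\sum_lp_l^2,
\]
and the maximum is $1-(1-\delta)/r$. Hence $\Lambda(K)=1-(1-\delta)/\omega$, which gives the stated value of $R$. The value of $\Rd$ follows from \eqref{eq:direct}.

(ii) Use the notation of the proof of Proposition \ref{prop:lower}. Since $\sum_sK_{ik_s}w_s>1$ for some $i$ and all entries of $K$ are at most 1, we have $\sum_sw_s>1$. Let $M$ be the restriction of $K$ to the strategies adopted on the path. The calculation in (i) gives $\Lambda(M)\le1-(1-\delta)/r$. Now \eqref{eq:IJ} and Lemma \ref{lem:barrier}(i) with $Z=1$ give the bound. If $\omega=d$ and $r\le d-1$, this bound exceeds $nR$ by a positive multiple of $n$.

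(iii) By \eqref{eq:R}, an admissible chain is a certificate for either problem, and it can be checked by solving a linear system. Both problems are therefore in NP.

Deciding whether $\omega\ge h$, for a given graph and integer $h\ge2$, is NP-complete \citep{Karp}. Take $\delta=1/2$, so that the payoffs have $O(d)$ bits. Then $R=\omega/(2\omega-1)$, and $\omega\ge h$ if and only if $R\le h/(2h-1)$.

For the second problem, add an isolated vertex $v$ to $G$, construct the game, and raise $K_{vv}$ from $1/2$ to $1-1/(2h-2)$. This changes only $A_{vv}$, which does not decrease, so the game is still a coordination game. By Lemma \ref{lem:merge}(i), $\Lambda(K)=\max\{K_{vv},1-1/(2\omega)\}$, while $\max_jK_{jj}=K_{vv}$. Thus $R<\Rd$ if and only if $\omega\ge h$.
\end{proof}

\section{Exit problem: two population models}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:two}}]
By Condition B$_0$, for each $j\in U^\beta$ there is an $i$ with $H^\alpha_{ij}>a_i$. The same holds with the populations exchanged. In particular, $R$ is finite.

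\emph{Lower bound.} Let $U$ be the disjoint union of $U^\alpha$ and $U^\beta$. Define $M\ge0$ on $U$ by
\[
M_{ij}=\frac{(H^\alpha_{ij})^+}{a_ib_j}\quad(i\in U^\alpha,\ j\in P^\beta),\qquad
M_{ji}=\frac{(H^\beta_{ij})^+}{a_ib_j}\quad(j\in U^\beta,\ i\in P^\alpha),
\]
with all other entries zero. Its largest entry is $1/R$. Entries within a population vanish. By Lemma \ref{lem:merge}(i), $\Lambda(M)$ is therefore attained on a chain with at most one term from each population. Hence
\[
\Lambda(M)=\max_{p_1+p_2=1}\frac{2p_1p_2}{R}=\frac1{2R}.
\]

Stop an escape path at the first state where the function $g$ of some strategy in $U$ is at most zero. All switches into $U$ up to that point are permitted mistakes. List their destinations in order as $\sigma$, with weight $a_i/n$ for $i\in U^\alpha$ and $b_j/n$ for $j\in U^\beta$. We have
\[
g_i^\alpha(y)=a_i-\sum_{j\in U^\beta}H^\alpha_{ij}y(j),\qquad
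g_j^\beta(x)=b_j-\sum_{i\in U^\alpha}H^\beta_{ij}x(i).
\]
The counting argument for \eqref{eq:count} thus applies to both populations, with $b_j$ in place of $a_i$ for strategies of $\beta$. It shows that the path costs at least $nJ(\sigma,w)$ and that the hypothesis of Lemma \ref{lem:barrier}(ii) holds. The cost is therefore at least $n/(2\Lambda(M))=nR$.

\emph{Upper bound.} By symmetry, suppose that $R=tb_j$, where $t=a_i/H^\alpha_{ij}$ and $j\in P^\beta$. Minimality in $i$ and Condition B$_0$ give $t<1$. Let $\lfloor nt\rfloor+1\le n$ agents of population $\beta$ switch from $m$ to $j$. Population $\alpha$ stays at $e_m$, so each switch costs $b_j$. At the end $g^\alpha_i<0$, and the total cost is at most $nR+b_j$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bimatrix}}]
Since there is a threat, escape paths exist for every $n$.

\emph{Step 1: a bilinear relaxation.} Fix $T\ge1$ and a schedule $\kappa_1,\dots,\kappa_T\in\{\alpha,\beta\}$. An $\alpha$-itinerary is a sequence $(i_0,\dots,i_T)$ in $S^\alpha$ with $i_0=m$ and with $i_t=i_{t-1}$ whenever $\kappa_t=\beta$. Define $\beta$-itineraries $(j_0,\dots,j_T)$ symmetrically.

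A \emph{plan} consists of a schedule and probability distributions $\mu$ and $\nu$ on the two finite sets of itineraries. Let $x_t$ and $y_t$ be the distributions of $i_t$ and $j_t$. The plan is \emph{feasible} if $(x_t,y_t)\in D$ for $t<T$ and $(x_T,y_T)\in F$. Its cost is
\[
W(\mu,\nu)=\sum_{t=1}^T\Big(\mathbb{E}_\mu\big[1_{\{i_t\ne i_{t-1}\}}\,g^\alpha_{i_t}(y_{t-1})\big]+\mathbb{E}_\nu\big[1_{\{j_t\ne j_{t-1}\}}\,g^\beta_{j_t}(x_{t-1})\big]\Big).
\]
This is linear in $\mu$ for fixed $\nu$, and linear in $\nu$ for fixed $\mu$. In a feasible plan, every term is nonnegative.

Take a least cost escape path, with $T_0$ steps. Label the agents, and let $\mu$ and $\nu$ be the empirical distributions of their itineraries. This gives a feasible plan of cost $E^{(n)}/n$.

The feasible plans of length at most $T_0$ form a finite union of compact sets, so their least cost $W^*\le E^{(n)}/n$ is attained. Let $T$ be the least length at which it is attained. Call a feasible plan \emph{extremal} if it has cost $W^*$ and length $T$. Every extremal plan satisfies
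\begin{equation}\label{eq:slack}
(x_t,y_t)\notin F\qquad\text{for all }t<T .
\end{equation}
For $t=0$ this holds because the equilibrium is strict. For $t\ge1$, a violation would let us stop the plan at date $t$ without raising its cost.

\emph{Step 2: reduction to three groups.} Take an extremal plan, and suppose by symmetry that $\kappa_T=\beta$. Then $x_T=x_{T-1}$. By \eqref{eq:slack}, there is a threat $i^*\in U^\alpha$ with $g^\alpha_{i^*}(y_T)\le0$.

Fix the schedule and $\nu$. Consider the polytope of distributions $\mu$ such that $g^\beta_j(x_t)\ge0$ for all threats $j\in U^\beta$ and all $t<T$. Each of its points gives a feasible plan, because the inequalities for strategies that are not threats hold automatically. Replace $\mu$ by a vertex of this polytope that minimizes $W(\cdot,\nu)$. The new plan is extremal. By \eqref{eq:slack}, none of the inequalities $g^\beta_j(x_t)\ge0$ defining the polytope is binding. So $\mu$ is a vertex of the whole simplex of distributions, that is, a point mass.

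Now fix this $\mu$. Consider the polytope of distributions $\nu$ such that
\[
g^\alpha_i(y_t)\ge0\ \text{ for all threats }i\in U^\alpha\text{ and all }t<T,\qquad g^\alpha_{i^*}(y_T)\le0 .
\]
Replace $\nu$ by a vertex that minimizes $W(\mu,\cdot)$. The plan is again extremal, so only the last displayed inequality can bind. Thus $\nu$ is a vertex of the intersection of a simplex with one half-space. There are two possibilities. Either $\nu$ is a point mass, and we put $\theta=1$. Or $\nu$ gives weights $\theta$ and $1-\theta$ to two itineraries, ending at $j$ and $j'$, with
\[
g^\alpha_{i^*}(e_j)<0<g^\alpha_{i^*}(e_{j'}),\qquad\theta g^\alpha_{i^*}(e_j)+(1-\theta)g^\alpha_{i^*}(e_{j'})=0 .
\]
In both cases $\theta\in\Theta^\beta$.

The plan now describes a walk in the graph defining $L^\beta(\theta)$. If both groups of $\beta$ move at the same date, move them one after the other. Their costs do not change, since these depend only on population $\alpha$. Stop the walk at its first vertex in $F$. We obtain
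\[
R\le L^\beta(\theta)\le W^*\le E^{(n)}/n .
\]

\emph{Step 3: upper bound.} By symmetry, let $R=L^\beta(\theta)$, and fix a shortest walk. Divide population $\beta$ into groups of $\lfloor n\theta\rfloor$ and $n-\lfloor n\theta\rfloor$ agents. Carry out each edge by switching the members of the relevant group one at a time. During these switches the other population is fixed, within $O(1/n)$ of its position at the initial vertex of the edge. That vertex lies in $D$. The cost of a switch is a Lipschitz function of the other population's state, so the total cost is $nR+O(1)$.

The last state is within $O(1/n)$ of $F$. Suppose that $g^\alpha_i(y)\le O(1/n)$ there for a threat $i\in U^\alpha$; a threat in $U^\beta$ is handled in the same way. Choose $j$ with $g_i^\alpha(e_j)=-\rho<0$. As long as $g_i^\alpha(y)\ge0$, some agent of $\beta$ plays a strategy $j'$ with $g^\alpha_i(e_{j'})\ge0$. Switching that agent to $j$ lowers $g_i^\alpha$ by at least $\rho/n$. A bounded number of switches, each of bounded cost, therefore leads outside $D$.

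\emph{Step 4: computation.} Let $s=\max\{|S^\alpha|,|S^\beta|\}$. There are $O(s^3)$ graphs, each with at most $s^3$ vertices. For rational payoffs, their edge lengths are nonnegative rationals of polynomial size. A shortest path algorithm therefore gives $R$ in polynomial time.
\end{proof}

\end{document}
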